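\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{Surfaces, Cyclic Orders and a Regular Heptagon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Meng \cite{Meng} predicts that the simplicial volume of a
product of three hyperbolic surfaces is $45/11$ times the product of their
simplicial volumes. We disprove it by showing that the true factor lies
between $135/23=5.869\ldots$ and $6$. Both bounds come from a study of seven
points in three cyclic orders.
\end{abstract}

\section{Introduction}\label{intro}

In 2008, Michelle Bucher \cite{BK2} determined the simplicial volume of a
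product of two surfaces. Hers was the first exact nonzero value for a locally
symmetric space of higher rank, and the calculation comes down to five points
on a torus. This paper is about what happens with a third surface.

Here is her extremal example. Place five labelled points around two circles, in
the orders
\[
0\;1\;2\;3\;4\qquad\text{and}\qquad 0\;3\;1\;4\;2 .
\]
Let $o_i(a,b,c)=\pm1$ be the orientation of a triple on the $i$th circle, with
$o_i=0$ if two of the points coincide. The signed average of
$o_1(a,b,c)\,o_2(c,d,e)$ over the $120$ orderings $abcde$ is $2/3$. With $n$
circles and $2n+1$ points, the same average defines the cocycle
\[
\Theta_n=\Alt(o_1\cup\cdots\cup o_n).
\]
Write $\|M\|$ for the simplicial volume of $M$ (see Section \ref{back}). For
closed oriented hyperbolic surfaces $\Sigma_i$, the ratio
\[
c_n=\frac{\|\Sigma_1\times\cdots\times\Sigma_n\|}{\|\Sigma_1\|\cdots\|\Sigma_n\|}
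\]
depends only on $n$, and it is at least $1/\|\Theta_n\|_\infty$. Bucher proves
\begin{description}
\item[(B1)] $\|\Theta_2\|_\infty=2/3$.
\item[(B2)] Adding a coboundary cannot lower this maximum, and $c_2=3/2$.
\end{description}
Heuer and L\"oh \cite{HL} extend \textbf{(B2)} to products of arbitrary
two-dimensional homology classes. The case of three factors was taken up by
Xiaofeng Meng \cite{Meng}, who proves the first of the following statements and
conjectures the second.
\begin{description}
\item[(M1)] $\|\Theta_3\|_\infty=11/45$, so that $c_3\geq 45/11$.
\item[(M2)] $c_n=1/\|\Theta_n\|_\infty$ for all $n$.
\end{description}
Statement \textbf{(M2)} is Conjecture 10 of \cite{Meng}, normalized to agree
with the cases $n=1,2$. In the other direction, \textbf{(B2)} and Gromov's
product inequality \cite{Gro} give $c_3\leq\binom62\cdot\frac32$. The best
earlier bounds known to us are therefore
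\[
4.09\ldots\leq c_3\leq 22.5 .
\]

We show that $135/23\leq c_3\leq6$. This settles \textbf{(M2)} in the negative,
in its first open case. It leaves a gap of about two percent, and we do not
determine $c_3$ exactly.

The next section gives background and states the main theorem. In
Section \ref{comb} we construct a coboundary which lowers the maximum of
$\Theta_3$. Section \ref{app} deduces the lower bound on $c_3$, along with a
Milnor--Wood inequality, and obtains the upper bound from a coincidence in the
regular heptagon. The last section shows that no coboundary depending only on
cyclic orders does better than ours, and treats Hilbert modular threefolds. The
argument uses several tables. They were computed by hand, and a short rule is
given for checking each entry.

\section{Simplicial Volume}\label{back}

How many simplices does it take to build a manifold, if fractions of simplices
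are allowed? For a closed oriented manifold $M$, Gromov \cite{Gro} defines
\[
\|M\|=\inf\Big\{\sum|a_j| : \sum a_j\sigma_j
\text{ is a real singular cycle representing }[M]\Big\}.
\]
A hyperbolic surface has $\|\Sigma\|=2|\chi(\Sigma)|=\Vol(\Sigma)/\pi$. The book
\cite{Fri} is a good introduction. Lower bounds come from bounded cocycles $c$,
through
\begin{equation}\label{dual}
|\langle [c],[M]\rangle|\leq\|c\|_\infty\|M\|.
\end{equation}
Group cochains are always homogeneous here, and $\delta$ is the usual
coboundary. We use three standard results.
\begin{itemize}
\item \emph{The Euler class} \cite[Section 3.6]{HL}. If a group acts on the
circle by orientation preserving homeomorphisms, the orientation cocycle
evaluated on an orbit represents $-2e$, where $e$ is the real Euler class. For a
surface group acting on the boundary of $\HH$, one has
$|\langle e,[\Sigma]\rangle|=|\chi(\Sigma)|$.

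\item \emph{Proportionality} \cite[Theorem 2]{BK1}. If $M$ is closed, oriented
and covered by $(\HH)^n$, then $\|M\|=\Vol(M)/\|\mathrm{vol}\|_\infty$. Here
$\|\mathrm{vol}\|_\infty$ is the infimum of the sup norms of the continuous
$\mathrm{PSL}_2(\R)^n$-invariant cocycles on $(\HH)^n$ that represent the volume
class. In particular $c_n=\pi^n/\|\mathrm{vol}\|_\infty$.

\item \emph{Amenable stabilizers} \cite[Chapter 4]{Fri}. Let a discrete group
$H$ act on a set $\Omega$ with amenable stabilizers, and on $\R$ through a
character $\epsilon:H\to\{\pm1\}$. Then the complex of bounded
$\epsilon$-equivariant functions on the powers of $\Omega$ computes the bounded
cohomology of $H$ with these coefficients. The isomorphism is isometric and is
induced by any orbit map.
\end{itemize}

With this language we can state our main result.

\begin{theorem}\label{main}
Let $M$ be a closed oriented Riemannian manifold covered by
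$\HH\times\HH\times\HH$. Then
\[
\frac{135}{23}\,\frac{\Vol(M)}{\pi^3}\;\leq\;\|M\|\;\leq\;6\,\frac{\Vol(M)}{\pi^3}.
\]
Equivalently, $135/23\leq c_3\leq 6$. In particular, \textbf{(M2)} is false.
\end{theorem}

For example, the cube of a surface of genus two has simplicial volume between
$375$ and $384$. The value predicted by \textbf{(M2)} is less than $262$.

\section{Combinatorial Methods}\label{comb}

Put $\Omega=(S^1)^3$ and $T=90\,\Theta_3$. A \emph{configuration} is a tuple of
points of $\Omega$ whose coordinates are distinct on each circle. Only its three
cyclic orders matter in this section. We write each order as a word and view it
as a polygon on the set of labels. The sides of the polygon are also called
\emph{gaps}. Our goal is the following estimate.

\begin{theorem}\label{cochain}
There is an alternating function $w$ on six-point configurations, depending only
on their three cyclic orders, such that
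\[
|3T-\delta w|\leq46
\]
on every seven-point configuration.
\end{theorem}

The idea is to fix six points and let the seventh move. The values taken by $T$
need not be centered at zero, and $w$ corrects for this. Three lemmas supply the
information we need.

Given finitely many labelled points of $\Omega$, consider the space of real
vectors $t=\sum t_ae_a$, indexed by the labels, with $\sum t_a=0$. Since $o_i$
is an alternating cocycle, this space carries a unique $2$-form $\omega_i$ with
$\omega_i(e_b-e_a,e_c-e_a)=o_i(a,b,c)$.

\begin{lemma}\label{wedge}
For any seven points, labelled $0,\ldots,6$,
\begin{align*}
T&=(\omega_1\wedge\omega_2\wedge\omega_3)(e_1-e_0,\ldots,e_6-e_0)\\
&=\sum\operatorname{sgn}(abcdef)\,o_1(0,a,b)\,o_2(0,c,d)\,o_3(0,e,f).
\end{align*}
The sum is over the $90$ permutations $abcdef$ of $123456$ with $a<b$, $c<d$ and
$e<f$.
\end{lemma}

\begin{proof}
Both $\Theta_3$ and the wedge product are trilinear in the $\omega_i$ and
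alternating in the points. They are thus given by tensors in
$(\R^7)^{\otimes6}$ on which $S_7$ acts by the sign character. Such tensors form
a line. Indeed, a basis tensor that omits two indices is fixed by a
transposition, and the other basis tensors form a single orbit. So the two
expressions are proportional.

To find the constant, use the shuffle triangulation of a product of three
positively oriented triangles. It has $90$ simplices, and the wedge product is
$1$ on each. The cochain $o_1\cup o_2\cup o_3$ has total value $1$. So does
$\Theta_3$, because the two differ by the coboundary of a natural trilinear
expression in the $o_i$, and on each boundary simplex some $o_i$ vanishes
identically.
\end{proof}

In particular, $T$ is unchanged when the circles are permuted. It changes sign
when one circle is reversed or two points are transposed. We say that these last
two operations \emph{reverse the orientation} of a configuration.

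The same construction applies to two circles and five points. Put
$p=\frac12(\omega_1\wedge\omega_2)(e_1-e_0,\ldots,e_4-e_0)$, and suppose that
the first order is $01234$. Cut the second circle, let $y_a$ be the position of
$a$ on it, and put $s_{ab}=\operatorname{sgn}(y_b-y_a)$. Substituting
$o_2(a,b,c)=s_{ab}+s_{bc}+s_{ca}$ gives
\[
2p=(s_{01}+s_{12}+s_{23}+s_{34}+s_{40})-(s_{02}+s_{24}+s_{41}+s_{13}+s_{30}).
\]
If $d$ counts the descents of a sequence read cyclically, this says
\begin{equation}\label{desc}
p=d(y_0,y_2,y_4,y_1,y_3)-d(y_0,y_1,y_2,y_3,y_4).
\end{equation}
For example, the second order $30142$ has $y=(1,2,4,0,3)$ and $p=3-2=1$.

To a pair of hexagons on $0,\ldots,5$ attach the vector
\[
u(a)=(-1)^a\,p(0,\ldots,\hat a,\ldots,5),\qquad 0\leq a\leq5 .
\]
Up to an overall sign, $u$ is a function on the six points that depends only on
the two undirected hexagons. Take the first hexagon to be $012345$. Under its
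dihedral group, the $60$ choices for the second fall into the twelve
\emph{classes} of Table \ref{pairs}, whose entries come from \eqref{desc}. Five
of the classes are given names. Exchanging the two hexagons exchanges the
classes $X$ and $Y$.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccl}
name&second hexagon&size of class&common sides&$u$\\ \hline
$I$&012345&1&6&$(1,-1,1,-1,1,-1)$\\
   &102345&6&4&$(1,-1,0,0,0,0)$\\
   &210345&3&4&$(0,0,0,0,0,0)$\\
   &120345&12&3&$(1,0,0,-1,1,-1)$\\
   &013254&6&3&$(-1,1,0,0,0,0)$\\
$V$&014523&2&3&$(1,-1,1,-1,1,-1)$\\
   &015324&6&2&$(-1,1,1,-1,0,0)$\\
   &014352&6&2&$(-1,1,0,-1,1,0)$\\
   &015342&3&2&$(0,0,1,0,0,-1)$\\
$X$&013524&6&1&$(-2,2,0,-1,1,0)$\\
$Y$&014253&6&1&$(2,-2,1,0,0,-1)$\\
$Z$&024153&3&0&$(-1,-1,2,-1,-1,2)$
\end{tabular}
\caption{Pairs of hexagons.}\label{pairs}
\end{table}

Now let $F$ be a six-point configuration, and let $u_i$ be the vector attached
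to the two hexagons other than the $i$th. A seventh point $x$ is inserted by
choosing a gap $g_i$ in each hexagon. Let $m^+$ and $-m^-$ be the largest and
smallest values of $T(x,F)$. Reversing the orientation of $F$ exchanges $m^+$
and $m^-$.

\begin{lemma}\label{heights}
Assign \emph{heights} $h_i$ to the gaps of the $i$th hexagon, so that the least
height is $0$ and the height increases by $u_i(a)$ on passing forward over $a$.
Then
\begin{equation}\label{add}
T(x,F)=m^+-4\big(h_1(g_1)+h_2(g_2)+h_3(g_3)\big).
\end{equation}
For each point $a$ of $F$, the heights of the six gaps adjacent to $a$ add up to
$m^+/2$. Hence, if $W_i$ is the sum of the heights on the $i$th hexagon,
\begin{equation}\label{total}
m^+=\tfrac23(W_1+W_2+W_3).
\end{equation}
\end{lemma}

\begin{proof}
When $x$ moves forward over $a$ on the third circle, $\omega_3$ changes by
$-2\,dt_x\wedge dt_a$. By Lemma \ref{wedge}, $T$ changes by $-4u_3(a)$, wherever
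$x$ may be on the other circles. The same holds for the first two circles, and
this gives \eqref{add}.

Next average $T(x,F)$ over the eight insertions in which $x$ is adjacent to $a$
on every circle. By trilinearity the average is $T(a,F)$, which is $0$. With
\eqref{add}, this proves the second claim. Summing over $a$ gives \eqref{total}.
\end{proof}

Three identical orders give $T=\pm6$, and any two seven-point configurations are
joined by moves of the kind just used. So $T\equiv2\pmod4$ on all
configurations.

As an example, take the hexagons $012345$, $013524$, $302514$. The first two
have class $X$. Along the third, $-u$ reads $1,2,0,0,-2,-1$. For one of the two
orientations, the gaps $30,02,25,51,14,43$ therefore have heights $1,3,3,3,1,0$.
We record this as $302514\,(133310)$. The other hexagons give
$012345\,(013331)$ and $013524\,(331013)$. The six heights around each point add
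up to $11$, so $m^+=22$. The largest total height is $9$, so $m^-=14$.

In such calculations it is enough to know each $u_i$ up to sign. In all the
cases below, the relative signs are forced by the requirement that the sum
around a point be constant. Table \ref{types} was computed in this way. It also
lists the \emph{signature}: the numbers of sides common to hexagons $1$ and $2$,
to $1$ and $3$, and to $2$ and $3$. Two configurations have the same \emph{type}
if they differ by relabelling points and by permuting or reversing circles.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccccccc}
type&\multicolumn{3}{c}{hexagons (heights)}&signature&$m^+$&$m^-$&$w$\\ \hline
$J$&012345 (013331)&013524 (331013)&302514 (133310)&111&22&14&4\\
$K$&012345 (101221)&013524 (310022)&125304 (333201)&113&18&14&2\\
$L$&012345 (001121)&013524 (320023)&230415 (320133)&112&18&14&4\\
$M$&012345 (111011)&013524 (321012)&014523 (023332)&132&18&10&4\\
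$N$&012345 (101111)&013524 (220133)&235140 (233102)&112&18&10&4\\
$Q$&012345 (022122)&012345 (022122)&013524 (321012)&611&18&10&2\\ \hline
$A$&012345 (013311)&024153 (122100)&250134 (243210)&031&18&18&0\\
$B$&012345 (122100)&024153 (123210)&250341 (243210)&032&18&18&0\\
$C$&012345 (133200)&024153 (011121)&250413 (243210)&021&18&18&0\\
$D$&012345 (243210)&024153 (001110)&250431 (243210)&030&18&18&0\\
$E$&012345 (002320)&013524 (321012)&305214 (133310)&131&18&18&0
\end{tabular}
\caption{The six-point configurations that allow $|T|\geq18$.}\label{types}
\end{table}

\begin{lemma}\label{classify}
Every six-point configuration with $m^+\geq18$ has one of the eleven types in
Table \ref{types}.
\end{lemma}

\begin{proof}
By \eqref{total}, $W_1+W_2+W_3\geq27$. Table \ref{pairs} bounds $W_i$ in terms
of the class of the other two hexagons.
\begin{itemize}
\item The unnamed classes give $W_i\leq8$.
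\item The classes $I$ and $V$ give $W_i\leq9$. Equality requires $0,2,4$ to be
consecutive, in some order, on the $i$th hexagon.
\item The classes $X$ and $Y$ give $W_i\leq13$.
\item The class $Z$ gives $W_i=12$, $9$ or $6$, according as the points $2$ and
$5$ are at distance $1$, $2$ or $3$ on the $i$th hexagon.
\end{itemize}
Either some $W_i$, say $W_3$, is at least $10$, or all three equal $9$. This
leaves three cases.

\emph{Case 1: $W_3\geq10$, and the first two hexagons are $012345$, $024153$.}
The cycle $(0\,3\,4\,1)$ exchanges these hexagons, so we may suppose that the
third begins with $250$. The words $250134$, $250341$, $250413$, $250431$ give
$A,B,C,D$. The word $250314$ gives $A$ after the relabelling $(04)(25)$. The
pair $012345$, $250143$ has $u=0$, so this last word gives
$W_1+W_2+W_3\leq13+0+12<27$.

\emph{Case 2: $W_3\geq10$, and the first two hexagons are $012345$, $013524$.}
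Read the third hexagon in the direction in which the height changes by
$2,-2,0,1,-1,0$ at the points $0,\ldots,5$. If $0,3$ separate $1,4$, then
$W_3\leq9$. The reflection $a\mapsto1-a\pmod 6$ preserves the first two
hexagons. Followed by reversal of the word, it exchanges the orders $3041$ and
$0314$. So we may suppose that $0,1,3,4$ appear in the order $0314$, $0341$ or
$3014$. The heights of the four gaps are then $2310$, $2320$ or $1310$. Up to
the same symmetry, there are nineteen ways to insert $2$ and $5$ with
$W_3\geq10$. Here they are, with $W_1,W_2,W_3$:
\begin{center}\small
\begin{tabular}{lll|lll|lll}
025314&2, 9, 10& &025341&8, 2, 11& &302514&11, 11, 11&$J$\\
052314&4, 7, 10& &052341&4, 0, 11& &305214&7, 9, 11&$E$\\
023514&5, 11, 11&$N$&023541&5, 4, 12& & & & \\
053214&4, 6, 11& &053241&4, 5, 12& & & & \\
032514&5, 10, 12&$L$&023451&5, 5, 11& & & & \\
035214&7, 8, 12&$K$&053421&7, 3, 11& & & & \\
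032154&6, 5, 10& &032541&5, 9, 13&$M$& & & \\
035124&3, 8, 10& &035241&1, 7, 13& & & & \\
 & & &032415&12, 5, 10&$L$& & &
\end{tabular}
\end{center}
The seven entries with sum at least $27$ have the types shown. For $032415$,
substitute $2,4,0,1,3,5$ for $0,\ldots,5$ in row $L$.

\emph{Case 3: $W_1=W_2=W_3=9$.} Every pair now has a named class.

Suppose that two hexagons equal $012345$. The third has $0,2,4$ consecutive, so
its class is $X$ or $Z$. The first gives $Q$. The second gives $W_1=6$ and is
excluded. From now on assume that no pair has class $I$.

If a pair has class $Z$, it uses $12$ of the $15$ possible sides. The remaining
hexagon then shares at least two sides with one member of the pair, and so forms
class $V$ with it. It therefore contains the long diagonals of that member. One
of these is $25$, which gives $W_i=12$. So no pair has class $Z$.

If a pair has class $V$, the remaining hexagon has $0,2,4$ consecutive and
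forms class $X$ with $012345$. The two hexagons of class $V$ then give the types
$M$ and $E$.

Finally, suppose that every pair has class $X$ or $Y$. Take the first two
hexagons to be $012345$, $013524$. The third must use all four sides
$03,04,15,25$ that these omit, together with one side of each. This gives $J$.
\end{proof}

We can now define $w$. On a configuration of type $J,K,L,M,N$ or $Q$, it takes
the value in Table \ref{types} if $m^+>m^-$, and minus that value if $m^+<m^-$.
We denote these two orientations by $L^+$ and $L^-$, and so on. On all other
configurations $w=0$. This function is alternating.

For a seven-point configuration $\sigma$, \emph{face $x$} is the configuration
$F_x$ left when $x$ is deleted. It is ordered so that $(x,F_x)$ is an even
permutation of $\sigma$. Thus
\[
T(\sigma)=T(x,F_x),\qquad \delta w(\sigma)=\sum_x w(F_x).
\]
The symbol $L(45,40,23)$ denotes the result of inserting a new point $6$ into
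the three indicated gaps of row $L$, oriented so that $T>0$. We use the same
notation for the other rows.

To illustrate, $L(45,40,23)$ consists of the heptagons $0123465$, $0135246$,
$2630415$. The new point has total height $8$, and $18-4\cdot8=-14$. So $T=14$
and face $6$ is $L^-$. Face $0$ consists of $123465$, $135246$, $263415$. Its
sets of common sides are $\{46\}$, $\{15,34\}$, $\{25\}$, so its signature is
$121$. Substituting $5,2,4,6,1,3$ for $0,\ldots,5$ in row $L$ produces the same
three hexagons. The deleted point lay in gaps of heights $1,0,0$, and
$18-4=14$. So face $0$ is $L^+$. We abbreviate this verification to
``$0$: $L^+\,[524613]$''.

Usually the signature of a face is all we need, since a face with $w\neq0$ has
signature $111$, $112$, $113$, $116$ or $123$ up to order. In the tables below, a
star on a rearrangement of $113$ means that the three common sides are disjoint,
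which rules out type $K$. A star on a rearrangement of $123$ means that the pair
with three common sides is not of class $V$, which rules out type $M$. Starred
faces thus have $w=0$. Except in the first table, stars are supplied only where
they are used.

\begin{proof}[Proof of Theorem \ref{cochain}]
We may assume $T(\sigma)>0$. By Lemma \ref{classify}, $T(\sigma)$ is one of
$2,6,10,14,18,22$. Since $|\delta w|\leq28$, only the upper bound
$3T-\delta w\leq46$ is in question, and it is clear for $T\leq6$. If $T=22$,
every face is $J^+$ and $3T-\delta w=38$. Three values remain.

\medskip
\emph{Suppose $T=18$.} We need $\delta w\geq8$. Every face occurs in Table
\ref{types} and has $w\geq0$. If none has type $A,B,C,D$ or $E$, then
$\delta w\geq14$.

The types $B,C,D,E$ have orientation reversing symmetries. These are
$(01)(25)(34)$ for $B$ and $D$, $(03)(14)(25)$ for $C$, and $(05)(12)(34)$ for
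$E$. So if $\sigma$ has a face of one of these types, it arises by inserting $6$
into gaps of height zero in that row. There are ten such insertions, and each
has a face of signature $013$ up to order. It is face $1$ for $B$, face $0$ for
$C$, face $0$ or $2$ for $D$, and face $3$ or $4$ for $E$. That face has type
$A$.

It remains to examine the insertions into row $A$ of total height $0$ or $9$.
\begin{center}\small
\begin{tabular}{llc}
&signatures of faces $0,\ldots,5$&$\delta w$\\ \hline
$A(01,53,42)$&211 131* 031 211 111 111&16\\
$A(01,30,42)$&012 230 130 211 311* 112&8\\
$A(23,24,50)$&210 311 031 311 210 132&8\\
$A(23,41,50)$&112 113* 130 211 210 032&8\\
$A(34,24,50)$&300 301 131 311 030 112&8\\
$A(34,41,50)$&302 203 130 211 030 112&8
\end{tabular}
\end{center}
Since all the faces occur in Table \ref{types}, the signatures and stars
determine the last column.

\medskip
\emph{Suppose $T=14$.} We need $\delta w\geq-4$. A face with $w<0$ must be
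$J^-$, $K^-$ or $L^-$. The remaining point then lies in gaps of greatest height
in the corresponding row of Table \ref{types}. The next table lists the
possibilities for $L$ and $K$.
\begin{center}\small
\begin{tabular}{lllr}
&signatures of faces $0,\ldots,5$&some positive faces&$\delta w\geq$\\ \hline
$L(45,40,15)$&132 133 311 311 132 411&2: $K^+\,[653041]$&$-4$\\
$L(45,40,52)$&140 121 310 311 132 411&1: $L^+\,[306425]$&$-2$\\
$L(45,40,23)$&121 102 310 303 123 410&0: $L^+\,[524613]$&$0$\\
$L(45,01,15)$&132 032 113* 113* 032 213& &$-4$\\
$L(45,01,52)$&140 021 111 112 030 213&3: $L^+\,[564210]$&$-4$\\
$L(45,01,23)$&121 003 111 104 021 211&0: $L^+\,[524613]$, 5: $N^+\,[041263]$&$0$\\ \hline
$K(34,01,12)$&103 113 203 023 013 223& &$-4$\\
$K(34,01,25)$&111 103 203 031 031 231&0: $J^+\,[123645]$&$2$\\
$K(34,01,53)$&121 114 211 013 041 231& &$-2$\\
$K(45,01,12)$&113 013 113* 113* 013 213& &$-4$\\
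$K(45,01,25)$&131* 013 113* 131 031 211& &$-4$\\
$K(45,01,53)$&131* 014 111 123 041 211&5: $N^+\,[214036]$&$-2$
\end{tabular}
\end{center}
The last column counts face $6$ and the listed positive faces exactly. Each
other unstarred face is counted as $-4$ if its signature is $111$ or $112$ up to
order, as $-2$ if it is $113$, and as $0$ otherwise. In the $K$ rows we may
assume that no face is $L^-$, so there $112$ is counted as $0$.

We are left with the case in which every negative face is $J^-$. We claim that
there is at most one. If the point $0$ of row $J$ is renamed $6$, its hexagons
list the nonzero multiples of $1$, $2$ and $3$ modulo $7$. So the symmetries of
$J$ act transitively on its points. It therefore suffices to insert a point $x$
into row $J$ at total height $9$, and to show that face $0$ does not have
signature $111$.

This face comes from the pentagons $12345$, $13524$, $32514$. The point $x$ goes
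into gap $23$, $34$ or $45$ of the first, gap $41$ or $13$ of the second, and gap
$32$, $25$ or $51$ of the third. The first and third pentagons share the sides
$15,23,34$. For the hexagons to share only one side, $x$ must break two of these
and create no new common side. This forces $x$ into gap $51$ of the third. But
then the second and third hexagons share both $25$ and $1x$. The claim follows.

\medskip
\emph{Suppose $T=10$.} We need $\delta w\geq-16$. No face is $J^-$, since total
height $8$ does not occur in row $J$. If no face is $L^-$, $M^-$ or $N^-$, then
$\delta w\geq-14$. Otherwise $\sigma$ is an insertion of total height $7$ into
row $L$, $M$ or $N$. Table \ref{ten} lists these. The lists for $M$ and $N$ are
taken up to the symmetries $a\mapsto1-a$ and $a\mapsto3-a\pmod6$ of the
respective rows.

In each line, count $4$ for every unstarred rearrangement of $112$ or $123$, and
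$2$ for every unstarred rearrangement of $113$. The signature $116$ does not
occur. The total never exceeds $12$. Face $6$ contributes $-4$, and so
$\delta w\geq-16$.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{ll|ll}
$L(23,40,15)$&012 003 211 201 312 121&$L(45,13,23)$&023 003 112 302 223 212\\
$L(23,40,52)$&030 021 210 211 322 121&$L(45,40,30)$&132 112 302 303 133 432\\
$L(23,40,23)$&041 032 210 213 333 140&$L(45,01,30)$&132 014 103 104 032 233\\
$L(23,01,15)$&012 102 213 003 112 123&$N(23,24,35)$&121 131* 112 313 321 322\\
$L(23,01,52)$&030 121 211 012 120 123&$N(23,24,51)$&102 113 113 302 322 322\\
$L(23,01,23)$&041 133 211 014 131 141&$N(23,40,35)$&021 030 210 211 321 121\\
$L(34,40,15)$&112 123* 401 201 132 321&$N(23,40,51)$&003 012 211 201 322 121\\
$L(34,40,52)$&120 121 410 211 132* 321&$N(34,24,35)$&131 141 312 313 141 432\\
$L(34,40,23)$&121 122 410 213 123 330&$N(34,24,51)$&112 133 303 302 132 432\\
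$L(34,01,15)$&112 122 203 003 032 223&$N(34,40,35)$&131 140 410 211 141 331\\
$L(34,01,52)$&120 121 211 012 030 223&$N(34,40,51)$&113 132 401 201 132 331\\
$L(34,01,23)$&121 123* 211 014 021 231&$N(45,24,35)$&131 131 412 213 141 312\\
$L(50,40,15)$&142 123 411 311 332 411&$N(45,24,51)$&122 143 413 212 132 312\\
$L(50,40,52)$&130 131 410 311 332 411&$N(45,40,35)$&131 130 310 311 141 411\\
$L(50,40,23)$&111 112 410 313 313 410&$M(01,01,45)$&123 112 401 301 322 411\\
$L(50,01,15)$&142 122 313 213 232 213&$M(12,01,45)$&113* 112 211 211 232 331\\
$L(50,01,52)$&130 131 311 212 230 213&$M(23,01,45)$&003 102 211 021 112 121\\
$L(50,01,23)$&111 113 311 214 211 211&$M(45,01,45)$&133 032 131 131 032 231\\
$L(45,24,15)$&132 134 413 212 132 313&$M(50,01,45)$&123 122 321 221 232 231\\
$L(45,24,52)$&142 123 412 213 132 313&$M(01,01,52)$&131 131 411 310 310 411\\
$L(45,24,23)$&123 104 412 204 123 312&$M(50,01,52)$&131 131 331 230 230 231\\
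$L(45,13,15)$&033 032 113 314 233 213&$M(23,01,52)$&021 121 231 030 120 121\\
$L(45,13,52)$&041 021 112 312 231* 213& &
\end{tabular}
\caption{Signatures of faces $0,\ldots,5$ for the insertions of total height $7$.}\label{ten}
\end{table}

\noindent\emph{Remark:} Lemma \ref{classify} shows that the largest value of
$\Theta_3$ on configurations is $22/90$, in agreement with \textbf{(M1)}. Theorem
\ref{cochain} lowers this to $46/270=23/135$.

\section{Applications to Products of Surfaces}\label{app}

We begin with an inequality of Milnor--Wood type. It holds on every closed
six-manifold and contains the lower bound of Theorem \ref{main}.

\begin{theorem}\label{MW}
Let $M$ be a closed connected oriented six-manifold. Let $e_1,e_2,e_3$ be the
real Euler classes of three actions of $\pi_1(M)$ on the circle by orientation
preserving homeomorphisms. Then
\[
|\langle e_1\cup e_2\cup e_3,[M]\rangle|\leq\frac{23}{1080}\,\|M\| .
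\]
\end{theorem}

\begin{proof}
The group $\Gamma=\pi_1(M)$ acts on $\Omega$. For a bounded invariant Borel
function $f$ on $\Omega^{k+1}$, put
\[
f^\sharp(\gamma_0,\ldots,\gamma_k)
=\int f(\gamma_0x_0,\ldots,\gamma_kx_k)\,dx_0\cdots dx_k ,
\]
where $dx$ is the uniform probability measure on $\Omega$. The map
$f\mapsto f^\sharp$ commutes with $\delta$ and with $\Alt$. The prism operator
shows that it is chain homotopic to evaluation on an orbit. Hence
$\Theta_3^\sharp$ represents $-8\,e_1\cup e_2\cup e_3$.

Extend $w$ by zero to all of $\Omega^6$. The cocycle
$(\Theta_3-\delta w/270)^\sharp$ represents the same class. Homeomorphisms carry
the uniform measure on the circle to measures without atoms. So
$(\gamma_0x_0,\ldots,\gamma_6x_6)$ is almost surely a configuration, and Theorem
\ref{cochain} bounds this cocycle by $23/135$. Now apply \eqref{dual}.
\end{proof}

For the upper bound we must control all coboundaries, including those that
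depend on cross-ratios. We follow Bucher \cite{BK2} in using orientation
reversing symmetries to make cochains vanish. Pieters \cite{Pie} also bounds a
cohomology norm from below by means of special ideal configurations, in the
complex hyperbolic plane.

Let $H\cong\mathrm{PGL}_2(\R)^3$ be the group of triples of M\"obius
transformations preserving the unit circle. Let $\epsilon(h)=\pm1$ be the
product of the degrees of the three circle maps. Call a function $f$ on a power
of $\Omega$ \emph{equivariant} if $f\circ h=\epsilon(h)f$ for all $h\in H$. With
$\zeta=e^{2\pi i/7}$, set
\[
x_k=(\zeta^k,\zeta^{2k},\zeta^{4k})\quad(0\leq k\leq6),\qquad x_*=(-1,-1,-1),
\]
and consider the configurations
\[
\sigma=(x_0,x_1,\ldots,x_6),\qquad \sigma'=(x_*,x_1,\ldots,x_6).
\]

\begin{lemma}\label{hept}
We have $|T(\sigma)-7T(\sigma')|=120$. Every alternating equivariant function
$b$ on $\Omega^6$ satisfies $\delta b(\sigma)=7\,\delta b(\sigma')$.
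\end{lemma}

\begin{proof}
The common face $F=(x_1,\ldots,x_6)$ has the orders $123456$, $415263$,
$246135$. These are the hexagons of row $J$, with $0$ renamed $6$. The point
$x_0$ lies in the three gaps of height $0$, and $x_*$ lies in three gaps of
height $3$. By \eqref{add}, $(T(\sigma),T(\sigma'))=\pm(22,-14)$. This proves the
first claim.

Rotation by $(\zeta,\zeta^2,\zeta^4)$ permutes the points of $\sigma$
cyclically, so $\delta b(\sigma)=7b(F)$. It remains to show that $b$ vanishes on
the six faces of $\sigma'$ that contain $x_*$.

Take the face omitting $x_6$. Three disjoint pairs $\{z,z'\}$ are exchanged by
one M\"obius involution if the three vectors $(1,z+z',zz')$ are linearly
dependent. Indeed, a linear relation among the three coordinates expresses $z'$
as a M\"obius function of $z$, and the relation is nondegenerate because the
pairs are disjoint. For the pairs
\[
\{\zeta,\zeta^2\},\qquad\{\zeta^3,\zeta^5\},\qquad\{\zeta^4,-1\},
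\]
the condition reads
\[
(\zeta^3+\zeta^5-\zeta-\zeta^2)(-\zeta^4-\zeta^3)
=(\zeta^4-1-\zeta-\zeta^2)(\zeta-\zeta^3).
\]
Both sides equal $2\zeta^5+\zeta^4-\zeta^2-\zeta-1$. The involution permutes six
points of the unit circle, so it preserves the circle.

This calculation uses only $\zeta^7=1$, so it applies equally to $\zeta^2$ and
$\zeta^4$. We obtain an element $h\in H$ that acts on the face as the odd
permutation $(1\,2)(3\,5)(4\,{*})$. The three orders of the face are
\[
1\,2\,3\,{*}\,4\,5,\qquad 4\,1\,5\,{*}\,2\,3,\qquad 2\,4\,{*}\,1\,3\,5 .
\]
The permutation preserves the second and reverses the other two. Thus
$\epsilon(h)=1$, and $b=-b$ on this face.

Replacing $\zeta$ by another primitive seventh root of unity permutes the three
circles and possibly reflects them. This gives the same conclusion for the other
five faces.
\end{proof}

\begin{lemma}\label{line}
Let $c$ be a bounded equivariant cocycle on $\Omega^7$. Then
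$c=\lambda\Theta_3+\delta b$ for some real $\lambda$ and some bounded
equivariant $b$. Moreover, $\|c\|_\infty\geq|\lambda|/6$.
\end{lemma}

\begin{proof}
The tuples of points of $\Omega$ form a product of three simplicial sets, one
for each circle. The Eilenberg--Zilber maps and homotopies
\cite[Chapter VIII]{Mac} are natural and are given by finite sums in each
degree. They therefore preserve boundedness and equivariance. Consequently $c$
is cohomologous to the pullback, under the Alexander--Whitney map, of a family
of equivariant functions
\[
c_{ijk}:(S^1)^{i+1}\times(S^1)^{j+1}\times(S^1)^{k+1}\to\R,\qquad i+j+k=6 .
\]
Any two points of the circle are fixed by a M\"obius map of degree $-1$. So
$c_{ijk}$ vanishes unless its argument has at least three distinct points on
each circle. Only $c_{222}$ survives, and by triple transitivity it equals
$\lambda\,o_1\otimes o_2\otimes o_3$. Thus $c$ is cohomologous to
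$\lambda\,o_1\cup o_2\cup o_3$, and hence to $\lambda\Theta_3$.

Now $\Alt c=\lambda\Theta_3+\delta(\Alt b)$, and Lemma \ref{hept} gives
\[
8\|c\|_\infty\geq|\Alt c\,(\sigma)-7\Alt c\,(\sigma')|=\frac{120}{90}\,|\lambda| .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By proportionality, we may take $M=\Sigma_1\times\Sigma_2\times\Sigma_3$. For
the three boundary actions of $\pi_1(M)$,
\begin{equation}\label{pairing}
|\langle[\Theta_3],[M]\rangle|
=8\,|\langle e_1\cup e_2\cup e_3,[M]\rangle|
=8\,|\chi(M)|=\Vol(M)/\pi^3 .
\end{equation}
The lower bound now follows from Theorem \ref{MW}.

For the upper bound, let $v$ be a bounded continuous
$\mathrm{PSL}_2(\R)^3$-invariant cocycle on $(\HH)^3$ representing the volume
class. The group $H$ acts on $(\HH)^3$ by isometries, with orientation character
$\epsilon$. Average $v$, with the signs $\epsilon$, over the eight cosets of
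$\mathrm{PSL}_2(\R)^3$ in $H$. This makes $v$ equivariant, keeps its class, and
does not increase its norm. Evaluation on an orbit then gives a bounded
cohomology class of the discrete group $H$, with coefficients twisted by
$\epsilon$.

The stabilizers of $H$ on $\Omega$ are solvable, hence amenable. So for any
$\eta>0$ this class is represented by an equivariant cocycle $c$ on $\Omega^7$
with $\|c\|_\infty\leq\|v\|_\infty+\eta$. Let $\lambda$ be as in Lemma
\ref{line}. Restrict the class to $\pi_1(M)\subset H$ and evaluate it on $[M]$.
The result is $\pm\Vol(M)$, so \eqref{pairing} gives $|\lambda|=\pi^3$. Hence
$\|v\|_\infty+\eta\geq\pi^3/6$. It follows that
$\|\mathrm{vol}\|_\infty\geq\pi^3/6$, which is the upper bound.
\end{proof}

\noindent\emph{Remark:} In terms of the Euler characteristic, Theorem \ref{main}
reads
\[
\frac{1080}{23}\,|\chi(M)|\leq\|M\|\leq48\,|\chi(M)| ,
\]
where $1080/23=46.95\ldots$. The exact constants for one and two factors are $2$
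and $6$.

\section{Two Related Topics}\label{related}

One might hope to close the gap in Theorem \ref{main} by choosing $w$ more
cleverly. We first show that cyclic orders alone cannot do this. We then carry
the bounds over to some noncompact manifolds.

\subsection{The best cochain on cyclic orders}

The constant in Theorem \ref{cochain} is exact.

\begin{prop}\label{sharp}
Let $b$ be any function on six-point configurations that depends only on their
three cyclic orders. Then $\max|T-\delta b|\geq46/3$.
\end{prop}

\begin{proof}
Averaging $b$ over the symmetries of $T$ does not increase the maximum. So we
may assume that $b$ is alternating, is invariant under permuting the circles,
and changes sign when a circle is reversed. Then $b$ vanishes on any
configuration with an orientation reversing symmetry. Write $b_A,b_K,b_L,b_M$
for its values on the rows of Table \ref{types}, oriented to have the listed
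heights. Denote this orientation of $A$ by $A^+$. Consider four configurations
from the proof of Theorem \ref{cochain}.
\begin{itemize}
\item $\tau_1=L(23,01,15)$ has $T=10$ and the symmetry $(01)(25)(46)$. Face $6$
is $L^-$ and face $5$ is $M^-\,[406132]$. Faces $0$ and $3$ have the orientation
reversing symmetries $(12)(34)(56)$ and $(06)(14)(25)$. So
$\delta b(\tau_1)=-2b_L-2b_M$.

\item $\tau_2=A(01,30,42)$ has $T=18$. Faces $0,1,4$ have types $C,B,E$. Faces
$3$ and $5$ are $L^+$. (They are not of type $N$, in which the two sides shared
by a pair are opposite in both hexagons.) Face $6$ is $A^+$ and face $2$ is
$A^-\,[346501]$. So $\delta b(\tau_2)=2b_L$.

\item $\tau_3=A(23,24,50)$ has $T=18$ and the symmetry $(04)(13)(26)$. Faces
$6,1,5$ are $A^-,K^+,M^+$, and face $0$ has type $C$. So
$\delta b(\tau_3)=-2b_A+2b_K+b_M$.

\item $\tau_4=K(34,01,12)$ has $T=14$ and the symmetry $(04)(16)(23)$. Face $6$
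is $K^-$ and face $0$ is $A^+\,[534162]$. Faces $2$ and $5$ have the orientation
reversing symmetries $(06)(14)(35)$ and $(03)(16)(24)$. So
$\delta b(\tau_4)=2b_A-2b_K$.
\end{itemize}
Thus $\delta b$ vanishes on the chain $\tau_1+\tau_2+2\tau_3+2\tau_4$. The
coefficients of this chain add up to $6$, and $T$ takes the value $92$ on it.
\end{proof}

The faces in this proof are matched by homeomorphisms of the circle, while those
in Lemma \ref{hept} are matched by M\"obius maps. We do not know whether
cochains that depend on cross-ratios can lower the maximum from $46/3$ to $15$,
that is, whether $c_3=6$.

\subsection{Hilbert modular threefolds}

Let $\mathcal O$ be the ring of integers of a totally real cubic field, and let
$\Gamma$ be a torsion-free subgroup of finite index in
$\mathrm{SL}_2(\mathcal O)$. The manifold $M=\Gamma\backslash(\HH)^3$ is
noncompact and has finite volume. Its simplicial volume is defined with locally
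finite cycles. L\"oh and Sauer \cite{LS} prove that $\|M\|/\Vol(M)$ equals the
corresponding ratio for closed manifolds covered by $(\HH)^3$. Both inequalities
of Theorem \ref{main} therefore hold for these manifolds as well.

\end{document}
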